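\documentclass[10pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Ramified classes and modularity of Tate--Shafarevich classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corol}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}

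\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We give a simpler proof of Tamiozzo's theorem that, under suitable assumptions, the $p$-torsion of the Tate--Shafarevich group of a semistable elliptic curve is visible in a quotient of a modular Jacobian. We write each Selmer class as a sum of ramified classes, and to make one of these visible any point of infinite order on the right modular abelian variety is enough. The argument needs no Kolyvagin system, second reciprocity law, multiplicity one theorem modulo $p$ or comparison of periods.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The group $\Sh(E/K)$, whose order appears in the Birch and Swinnerton-Dyer conjecture, classifies the $E$-torsors which have points everywhere locally. A class $c\in H^1(K, E)$ is \emph{visible} in an abelian variety $A\supset E$ if it dies in $H^1(K, A)$; the corresponding torsor is then a fibre of $A\rightarrow A/E$ \cite{cm00}. An abelian variety over $\Q$ is \emph{$J_0$-modular} if it is a quotient of some $J_0(M)$. For $E$ defined over $\Q$, Jetchev--Stein \cite[Conjecture 7.1.1]{js07} predict that each class in $\Sh(E/\Q)$ is \emph{modular}, that is, visible in a $J_0$-modular abelian variety. Tamiozzo \cite{tam24} proved many cases of this conjecture, with no restriction on the rank. This note gives a simpler proof of his main theorem, under the same hypotheses.

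\subsection{Heegner classes at raised level}
From now on $E$ is defined over $\Q$, the field $K$ is imaginary quadratic, and $p>3$ is a prime. Bertolini--Darmon \cite{bd05} used Heegner points on Shimura curves to construct classes in $H^1(K, E[p])$ which may ramify at a finite set $S$ of auxiliary primes, called admissible. Such a class lies in a modified Selmer group $\Sel_S$, which is also the residual Selmer group of a newform congruent to $E$ whose level has been raised at $S$. Two reciprocity laws tie the classes to special values of $L$-functions; the resulting structure was axiomatized by Howard \cite{how06}.

Tamiozzo shows that certain of these classes form a basis of $\Sel(K, E[p])$ \cite[Theorem 2.3.6]{tam24}, and deduces visibility from this. He therefore needs specific Heegner classes to be non-zero modulo $p$. This requires multiplicity one modulo $p$, both reciprocity laws, the exact $p$-adic valuation of the central values of level-raised forms, and a comparison of periods \cite[\S 2.3]{tam24}.

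\subsection{Selmer classes as sums of ramified classes}
Our proof rests on two observations.

\subsubsection{} The first is that no particular point has to be indivisible by $p$. If the residual Selmer group of a modular abelian variety is at most a line, and the variety has a $K$-point of infinite order, then the whole group comes from $K$-points. Suppose that $\Sel_S=0$. Then $\Sel_{S\cup\{\ell\}}$ is at most a line. Moreover, a newform $g$ raised at $S$ has $L(g/K, 1)\neq 0$, and this yields the required point as soon as $\ell$ satisfies the level raising congruence for $g$ modulo a high enough power of $p$ (Proposition \ref{points}).

\subsubsection{} The non-zero classes obtained in this way are ramified at $\ell$, so none of them belongs to $\Sel(K, E[p])$. The second observation is that their \emph{span} contains $\Sel(K, E[p])$, provided that one starts from two disjoint sets $S_1, S_2$ with $\Sel_{S_1}=\Sel_{S_2}=0$. This is a few lines of global duality (Proposition \ref{decomp}). It is all we need, since the classes visible in a given abelian variety form a group.

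\subsection{The modularity theorem} The full statement is Theorem \ref{mainthm}. For ordinary $p$, its consequence over $\Q$ reads as follows.

\begin{thm}[Tamiozzo]
Let $E/\Q$ be a semistable elliptic curve of conductor $N$, with good ordinary reduction at a prime $p>3$. Suppose that the Galois representation on $E[p]$ is surjective, and that it ramifies at each prime $q\mid N$ with $q\equiv\pm1\pmod p$. Then $\Sh(E/\Q)[p]$ consists of modular classes.
\end{thm}

\subsubsection{} Besides Galois cohomology and the standard theory of modular abelian varieties, we quote the following results. All of them also underlie \cite{tam24}.
\begin{enumerate}
\item Level raising and level lowering modulo $p$.
\item The rank zero converse theorem of Skinner--Urban and, for supersingular $p$, of the preprint of Fouquet--Wan. We use only that an $L$-value is non-zero, and never its valuation.
\item Gross's special value formula, again only as a non-vanishing criterion, and the \v{C}erednik--Drinfeld uniformization.
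\end{enumerate}
These theorems are deep, and we do not simplify their proofs (Ihara's lemma, for instance, enters the proof of level raising). What we simplify is the passage from them to visibility, which is written out in full below. In particular, we use no rank one converse theorem and no result on the indivisibility of Heegner points.

\subsubsection{} Several steps adapt known arguments. Raising the level to kill the Selmer group, and then applying a rank zero converse theorem, is the strategy of W. Zhang \cite{zha14}, building on \cite{bd05} and Gross--Parson \cite{gp12}. Lemma \ref{principal} is a weak form of the first reciprocity law of \cite{bd05}. Congruences modulo high powers of $p$ are used to absorb error terms by Nekov\'a\v{r} \cite{nek12} and Sweeting \cite{swe}. The final gluing of abelian varieties is that of \cite{cm00} and \cite[\S 4.2.5]{tam24}. Our contribution is the reduction of the theorem to Propositions \ref{decomp} and \ref{points}.

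\subsection{Structure of the text} Section \ref{sec-sel} contains the Galois cohomology. In Section \ref{sec-points} we produce points of infinite order, and in Section \ref{sec-mod} we state and prove the main theorem.

\section{Decomposing the mod $p$ Selmer group}\label{sec-sel}

\subsection{Selmer groups at raised level}

\subsubsection{Setting}\label{setting}
Let $E/\Q$ be an elliptic curve of squarefree conductor $N$, let $p>3$ be a prime not dividing $N$, and let $K$ be an imaginary quadratic field of discriminant prime to $Np$, with quadratic character $\chi_K$. Let $N^+$ (resp. $N^-$) be the product of the primes dividing $N$ which are split (resp. inert) in $K$. We write $G_F$ for the absolute Galois group of a field $F$, and $\bar\rho$ for the representation of $G_\Q$ on $W=E[p]$. We assume:
\begin{enumerate}[label=(H\arabic*)]
\item $\bar\rho: G_\Q\rightarrow\GL_2(\F_p)$ is surjective;
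\item $\bar\rho$ ramifies at each prime $q\mid N^+$, and at each prime $q\mid N^-$ with $q\equiv\pm1\pmod p$;
\item if $E$ is supersingular at $p$, then some prime $q\mid N^+$ has the following property:
\begin{equation}\label{star}
\bar\rho|_{G_{\Q_q}} \text{ is a ramified extension of } \mu \text{ by } \mu\chi_{cycl}, \tag{$*$}
\end{equation}
where $\mu$ is the unramified character of order two.
\end{enumerate}
Since $K$ ramifies at a prime where $\bar\rho$ does not, $G_\Q$ surjects onto $\Gal(K/\Q)\times\GL_2(\F_p)$.

A prime $\ell\nmid Np$ is \emph{admissible} if it is inert in $K$ and, modulo $p$, we have $\ell\not\equiv\pm1$ and $a_\ell(E)\equiv\pm(\ell+1)$. The Frobenius of $K_\ell$ then acts on $W$ with the distinct eigenvalues $1$ and $\ell^2$. Hence $W\simeq\F_p\oplus\mu_p$ over $K_\ell$, and
\begin{equation*}
H^1(K_\ell, W)=H^1(K_\ell, \F_p)\oplus H^1(K_\ell, \mu_p).
\end{equation*}
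The summands are lines, called unramified and transverse, and both are isotropic for the local Tate pairing. The unramified line is the Kummer image of $E(K_\ell)$. We write $c_\ell$ for the localization at $\ell$ of a global class $c$.

\subsubsection{Selmer groups}\label{selgps}
Let $S, P$ be disjoint finite sets of admissible primes. Let $\Sel_S^P\subset H^1(K, W)$ be the finite group of classes which are transverse at $S$, arbitrary at $P$, and in the Kummer image of $E(K_v)$ at all other places $v$. Empty sets are omitted from the notation; thus $\Sel=\Sel(K, E[p])$. The local conditions outside $P$ are self-dual, so Poitou--Tate duality \cite[Theorem 2.3.4]{mr04} says that
\begin{equation}\label{duality}
\text{the image of } \Sel_S^P \text{ in } H_P=\bigoplus_{\ell\in P}H^1(K_\ell, W) \text{ is its own orthogonal complement.}
\end{equation}

\subsubsection{Level raising}\label{lifts}
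All newforms have weight two and trivial character. For a newform $g$, let $\OO_g$ be the ring of integers of its coefficient field. Choose, in the isogeny class attached to $g$, an abelian variety $A_g/\Q$ with an action of $\OO_g$. For a prime $\p$ of $\OO_g$, let $\Sel_\p(A_g/K)$ be the group of classes in $H^1(K, A_g[\p])$ which die in $H^1(K_v, A_g)$ for all $v$.

Put $N_S=N\prod_{\ell\in S}\ell$. An \emph{$S$-lift} is a newform $g$ of level $N_S$, together with a prime $\p\mid p$ of $\OO_g$, such that $a_q(g)\equiv a_q(E)\pmod\p$ for almost all primes $q$. By the level raising theorem of Ribet and Diamond--Taylor, $S$-lifts exist for every finite set $S$ of admissible primes (\cite{dt94}; see \cite[Theorem 2.1]{zha14}). Given an $S$-lift, set $k=\OO_g/\p$. As $\bar\rho$ is absolutely irreducible, we can fix an isomorphism of $k[G_\Q]$-modules $W\otimes k\simeq A_g[\p]$. It restricts to an embedding $j_g: W\rightarrow A_g$ defined over $\Q$.

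The next lemma is due to Gross--Parson \cite{gp12} (see also \cite[Theorem 5.2]{zha14}); we recall the proof.

\begin{lem}\label{local}
For every $S$-lift $(g, \p)$ we have $\Sel_\p(A_g/K)=\Sel_S\otimes k$.
\end{lem}
\begin{proof}
We compare the local conditions at each finite place $v$. If $v\nmid N_S$, they are the flat cohomology groups of the finite flat models of $A_g[\p]$ and $W\otimes k$ given by good reduction. These models agree: for $v\nmid p$ they are \'etale, and for $v\mid p$ Raynaud's theorem \cite[\S 3.3]{ray74} applies because $p>2$ is unramified in $K$.

Let $v$ lie above $q\mid N_S$. As $p$ is odd, both conditions can be tested over the unramified quadratic extension $F$ of $\Q_q$. Over $F$, the variety $A_g$ is the analytic quotient of a split torus $\mathcal{G}$ by a lattice with trivial Galois action. Hence $\mathcal{G}(F)\rightarrow A_g(F)$ is onto, and by Kummer theory the local condition for $A_g$ is the image of $H^1(F, \mathcal{G}[\p])$. Here $\mathcal{G}[\p]$ is a $k$-line in $W\otimes k$ isomorphic to $\mu_p\otimes k$. The condition defining $\Sel_S\otimes k$ also comes from such a line, by the same argument if $q\mid N$ and by definition if $q\in S$. If the two lines were distinct, $\bar\rho$ would be unramified at $q$, and taking determinants would give $q^2\equiv1\pmod p$. This is excluded by (H2) or by admissibility.
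\end{proof}

\subsection{Choosing admissible primes}
Let $(g, \p)$ be an $S$-lift and let $n\geq1$. An admissible prime $\ell$ is \emph{$n$-admissible for $g$} if $\ell\notin S$ and $a_\ell(g)\equiv\pm(\ell+1)\pmod{\p^n}$. We need the following variant of \cite[Theorem 3.2]{bd05}.

\begin{lem}\label{cheb}
Let $g_1, \ldots, g_m$ be lifts of arbitrary levels ($m\geq0$), let $n\geq 1$, and let $\mathcal{L}$ be the set of admissible primes which are $n$-admissible for every $g_i$.
\begin{enumerate}
\item If $0\neq c\in H^1(K, W)$, then $c_\ell\neq0$ for infinitely many $\ell\in\mathcal{L}$.
\item There is a finite set $S\subset\mathcal{L}$ with $\Sel_S=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\rho_i$ be the representation of $G_\Q$ on $A_{g_i}[\p_i^n]$, and let $L$ be the field cut out by $\chi_K$, $\bar\rho$ and the $\rho_i$. The surjection $\Gal(L/\Q)\rightarrow\Gal(K/\Q)\times\GL_2(\F_p)$ has a $p$-group as kernel, so each element of order prime to $p$ has a preimage of the same order. Let $z$ be such a preimage of $(1, -1)$. Each $\rho_i(z)$ is an involution congruent to $-1$, hence equal to $-1$. Thus $z$ is central.

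We have $H^1(K, W)=H^1(\Q, W)\oplus H^1(\Q, W\otimes\chi_K)$, compatibly with localization at inert primes. So we may assume that $c$ is given by a cocycle on $G_\Q$ with values in $W'=W$ or $W'=W\otimes\chi_K$. The central element $z$ acts on $W'$ as $-1$, so $H^1(\Gal(L/\Q), W')=0$. Therefore $c|_{G_L}$ is a non-zero $G_\Q$-equivariant homomorphism to $W'$, and it is onto by irreducibility.

Choose $\sigma\in G_\Q$ which is non-trivial on $K$, has eigenvalues $1$ and $2$ on $W'$, and satisfies $\sigma^{p-1}|_L=1$. After multiplying $\sigma$ by an element of $G_L$, we may assume that $c(\sigma)$ is not in the line $(\sigma-1)W'$. By Chebotarev's theorem, infinitely many primes $\ell$ have Frobenius $\sigma$ in a finite Galois extension of $\Q$ which contains $L$ and through which $c$ factors. Such an $\ell$ is inert in $K$, and $c_\ell\neq0$. Moreover $\ell\equiv2$ and $a_\ell(E)\equiv\pm3\pmod p$, so $\ell$ is admissible. Finally, since $\rho_i(\sigma)^{p-1}=1$, the matrix $\rho_i(\sigma)$ is conjugate to $\pm\mathrm{diag}(1, \omega)$, where $\omega$ is the Teichm\"uller lift of $2$. Its determinant and trace give $\ell\equiv\omega$ and $a_\ell(g_i)\equiv\pm(\ell+1)\pmod{\p_i^n}$.

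(2) Suppose that $S\subset\mathcal{L}$ is finite and $0\neq c\in\Sel_S$. Choose $\ell\in\mathcal{L}\smallsetminus S$ with $c_\ell\neq0$, so that $c_\ell$ spans the unramified line. If $d\in\Sel_{S\cup\{\ell\}}$, then $d_\ell$ is transverse, and orthogonal to $c_\ell$ by \eqref{duality}; hence $d_\ell=0$. So $\Sel_{S\cup\{\ell\}}$ is a subgroup of $\Sel_S$ not containing $c$. Start from $S=\emptyset$ and repeat.
\end{proof}

\subsection{A spanning set for $\Sel(K, E[p])$}

\begin{prop}\label{decomp}
Let $S_1, S_2, P$ be pairwise disjoint finite sets of admissible primes. Assume that $\Sel_{S_1}=\Sel_{S_2}=0$ and that the localization map $\Sel_{S_2}^{S_1}\rightarrow H_P$ is injective. Then
\begin{equation}\label{span}
\Sel\ \subset\sum_{\ell\in S_2\cup P}\Sel_{S_1\cup\{\ell\}}+\sum_{\ell\in P}\Sel_{S_2\cup\{\ell\}},
\end{equation}
and each summand on the right is a line.
\end{prop}
\begin{proof}
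Suppose that $\Sel_S=0$ and that $\ell\notin S$ is admissible. By \eqref{duality}, localization identifies $\Sel_S^{\{\ell\}}$ with an isotropic line in $H^1(K_\ell, W)$, which is not the unramified one. The pairing is symmetric and $p$ is odd, so the only other isotropic line is the transverse one. Thus $\Sel_{S\cup\{\ell\}}$ maps isomorphically onto the transverse line. Given a class in $\Sel_S^Q$, we can therefore remove its ramification at each $\ell\in Q$ by subtracting an element of $\Sel_{S\cup\{\ell\}}$, and what remains lies in $\Sel_S=0$. Hence $\Sel_S^Q=\sum_{\ell\in Q}\Sel_{S\cup\{\ell\}}$, and it suffices to prove that
\begin{equation*}
\Sel\subset\Sel_{S_1}^{S_2\cup P}+\Sel_{S_2}^P.
\end{equation*}

The localization map $\Sel_{S_2}^{S_1\cup P}\rightarrow H_{S_1}$ is onto. Indeed, if $y\in H_{S_1}$ is orthogonal to its image, then by \eqref{duality} the pair $(y, 0)\in H_{S_1}\oplus H_P$ comes from a class in $\Sel_{S_2}^{S_1\cup P}$. This class vanishes at $P$, so it lies in the kernel of $\Sel_{S_2}^{S_1}\rightarrow H_P$, and $y=0$.

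Now let $c\in\Sel$, and choose $d\in\Sel_{S_2}^{S_1\cup P}$ with $d_\ell=c_\ell$ for all $\ell\in S_1$. Then $d$ is unramified at $S_1$, so $d\in\Sel_{S_2}^P$. The difference $c-d$ vanishes at $S_1$, so $c-d\in\Sel_{S_1}^{S_2\cup P}$.
\end{proof}

\section{Points of infinite order at raised level}\label{sec-points}

\subsection{Statement} We keep the assumptions of \S\ref{setting}. This section is devoted to the following result.

\begin{prop}\label{points}
Assume that $\Sel_S=0$, and let $(g, \p)$ be an $S$-lift. There is an integer $n(g)\geq1$ such that, for every prime $\ell$ which is $n(g)$-admissible for $g$, some $(S\cup\{\ell\})$-lift $h$ has $A_h(K)$ infinite.
\end{prop}

\subsection{A non-zero period}

\subsubsection{The rank zero converse theorem}\label{converse}
Let $g'$ be a newform of level $M$ prime to $p$, and let $\p\mid p$ be a prime of $\OO_{g'}$ whose residual representation $\bar\rho'$ is absolutely irreducible. Assume one of the following.
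\begin{enumerate}[label=(\alph*)]
\item $g'$ is ordinary at $\p$, and $\bar\rho'$ ramifies at some prime $q$ exactly dividing $M$.
\item $\bar\rho'|_{G_{\Q_p}}$ is absolutely irreducible, and $\bar\rho'$ satisfies \eqref{star} at some prime $q$ exactly dividing $M$.
\end{enumerate}
\emph{If the $\p^\infty$-Selmer group of $A_{g'}/\Q$ is finite, then $L(g', 1)\neq0$.} In case (a) this comes from \cite{su14}, and is the last assertion of \cite[Theorem B]{ski16}. In case (b) it is contained in \cite[Theorem 1.7, Corollary 1.9]{fw}.

Let $S$ and $g$ be as in Proposition \ref{points}. The theorem applies to $g$ and to its twist $g\otimes\chi_K$, which has level $N_S\,\mathrm{disc}(K)^2$. Indeed, a newform of level prime to $p$ is ordinary if its residual representation is reducible on $G_{\Q_p}$, and if it is not ordinary that restriction is absolutely irreducible \cite[Theorems 2.5, 2.6]{edi92}. If $E$ is ordinary at $p$, then (a) holds: $\bar\rho$ ramifies at some $q\mid N$, since otherwise level lowering \cite[Theorem 1.1]{rib90} would give a cusp form of weight two and level one. If $E$ is supersingular, then (b) holds by (H3), as $\chi_K$ is trivial on $G_{\Q_q}$ for $q\mid N^+$.

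By Lemma \ref{local} we have $\Sel_\p(A_g/K)=0$, so the $\p^\infty$-Selmer group of $A_g/K$ vanishes. It is the direct sum of the $\p^\infty$-Selmer groups over $\Q$ of $A_g$ and of its twist by $\chi_K$. We conclude that
\begin{equation*}
L(g/K, 1)=L(g, 1)L(g\otimes\chi_K, 1)\neq0.
\end{equation*}

\subsubsection{Gross's formula}\label{gross}
In particular, the sign $\chi_K(-N_S)$ of the functional equation of $L(g/K, s)$ is $+1$. So $D=N_S/N^+$ is a product of an odd number of primes, all inert in $K$. Let $B\supset K$ be the definite quaternion algebra over $\Q$ of discriminant $D$, and let $R\supset\OO_K$ be an Eichler order of level $N^+$ in $B$. Hats denote tensor products with $\widehat\Z$. By Jacquet--Langlands, there is a non-zero function
\begin{equation*}
\phi: B^\times\backslash\widehat B^\times/\widehat R^\times\rightarrow\OO_g
\end{equation*}
with $T_q\phi=a_q(g)\phi$ for all primes $q\nmid N_S$. Identify $\Pic(\OO_K)$ with $K^\times\backslash\widehat K^\times/\widehat\OO_K^\times$, and put
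\begin{equation*}
\lambda=\sum_{a\in\Pic(\OO_K)}\phi(a).
\end{equation*}
Gross's formula, in the generality of \cite[Theorem 1.2]{cst14}, expresses $L(g/K, 1)$ as a non-zero constant times $|\lambda|^2$. Hence $\lambda\neq0$. We choose $n=n(g)$ such that $\lambda\notin\p^n$.

\subsection{The Heegner divisor}
Fix a prime $\ell$ which is $n$-admissible for $g$, and $\epsilon=\pm1$ with $\epsilon a_\ell(g)\equiv\ell+1\pmod{\p^n}$. Let $X/\Q$ be the Shimura curve of discriminant $D\ell$ and level $\Gamma_0(N^+)$, and let $J$ be its Jacobian.

\subsubsection{Uniformization}\label{cd}
Fix an isomorphism $B_\ell\simeq M_2(\Q_\ell)$, and let $\Omega$ be Drinfeld's upper half plane for $\Q_\ell$, viewed over $K_\ell$. Let $Y=\widehat B^{(\ell)\times}/\widehat R^{(\ell)\times}$, where the superscript means that the component at $\ell$ is omitted. Let $\Gamma$ be the group of elements of $B^\times$ whose reduced norm has even $\ell$-adic valuation, modulo $\pm\ell^\Z$. The \v{C}erednik--Drinfeld theorem \cite[Chapitre III]{bc91} and its description of $CM$ points (\cite[\S\S 4, 5]{bd98}; see also \cite[\S 1]{nek12}) state the following.
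\begin{enumerate}
\item There is an analytic map $\pi: \Omega\times Y\rightarrow X_{K_\ell}$ which identifies $X_{K_\ell}$ with $\Gamma\backslash(\Omega\times Y)$. For $q\nmid N_S\ell$, the Hecke correspondence $T_q$ on $X$ is induced by the one on $Y$.
\item Let $z_0\in\Omega(K_\ell)$ be one of the two fixed points of $K^\times$. For $a\in\widehat K^{(\ell)\times}$, the point $x_a=\pi(z_0, a)$ depends only on the class of $a$ in $\Pic(\OO_K)$. It is defined over the Hilbert class field of $K$, and $G_K$ acts on the points $x_a$ by translating the index.
\end{enumerate}
Thus the Heegner divisor $Z_K=\sum_{a\in\Pic(\OO_K)}x_a$ is rational over $K$.

\subsubsection{Evaluating $\phi$ on divisors}
The set $V=\widehat B^\times/\Q_\ell^\times\widehat R^\times$ is the vertex set of a disjoint union, indexed by $Y$, of copies of the Bruhat--Tits tree of $\mathrm{PGL}_2(\Q_\ell)$. The Laplacian of this graph, $\Delta u(v)=\sum_{v'\sim v}(u(v)-u(v'))$, is the operator $\ell+1-T_\ell$. The formula $\psi(b)=\epsilon^{\mathrm{ord}_\ell(\mathrm{nrd}(b_\ell))}\phi(b)$ defines a $\Gamma$-invariant function on $V$, and
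\begin{equation}\label{harmonic}
\Delta\psi=(\ell+1-\epsilon a_\ell(g))\psi\equiv0\pmod{\p^n}.
\end{equation}
As $K_\ell/\Q_\ell$ is unramified, the points of $\Omega(K_\ell)$ reduce to vertices of the tree. This gives a $\Gamma$-equivariant map $r: \Omega(K_\ell)\times Y\rightarrow V$. Put $X^\circ=\pi(\Omega(K_\ell)\times Y)$, and define a homomorphism $\theta: \Z[X^\circ]\rightarrow\OO_g$ by $\theta(\pi(z))=\psi(r(z))$. Then
\begin{equation}\label{theta}
\theta\circ T_q=a_q(g)\theta\quad\text{for } q\nmid N_S\ell, \qquad\qquad \theta(Z_K)=\lambda.
\end{equation}
The first equality follows from \S\ref{cd}(1). For the second, note that $z_0$ reduces to the unique vertex of the tree fixed by $K_\ell^\times$. This is the trivial coset, since $K_\ell^\times\subset\Q_\ell^\times R_\ell^\times$.

\begin{lem}\label{principal}
If $Z\in\Z[X^\circ]$ is a principal divisor, then $\theta(Z)\in\p^n$.
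\end{lem}
\begin{proof}
Write $Z=\sum m_xx=\mathrm{div}(f)$ with $f\in K_\ell(X)^\times$. For $v\in V$, let $u(v)\in\Z$ be the valuation of $\pi^*f$ along the projective line indexed by $v$ in the reduction of $\Omega\times Y$. The function $u$ is $\Gamma$-invariant. All zeros and poles of $\pi^*f$ lie in $\Omega(K_\ell)\times Y$, so none lies in the annulus above an edge. Hence $\ell^{-u(v)}\pi^*f$ reduces to a rational function on the line indexed by $v$, whose order at the point corresponding to a neighbour $v'$ is $u(v')-u(v)$. The divisor of this function has degree zero, which means that
\begin{equation*}
\Delta u(v)=\sum_{r(z)=v}\mathrm{ord}_z(\pi^*f).
\end{equation*}
The stabilizer $\Gamma_v$ is the unit group, modulo $\pm1$, of an order in $B$. Its cardinality $w_v$ therefore divides $12$, and is prime to $p$. The points $z$ above a given $x$ with $r(z)=v$, if there are any, form one $\Gamma_v$-orbit, and $\pi$ has ramification index $|\Gamma_z|$ at each of them. So together they contribute $w_vm_x$ to the above sum. On $\Gamma$-invariant functions, $\Delta$ is self-adjoint for the weights $w_v^{-1}$ on the finite set $\Gamma\backslash V$. Hence
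\begin{equation*}
\theta(Z)=\sum_{v\in\Gamma\backslash V}w_v^{-1}\psi(v)\,\Delta u(v)=\sum_{v\in\Gamma\backslash V}w_v^{-1}u(v)\,\Delta\psi(v),
\end{equation*}
which vanishes modulo $\p^n$ by \eqref{harmonic}.
\end{proof}

\subsubsection{Proof of Proposition \ref{points}}
Let $\mathbf{T}$ be the polynomial ring over $\Z$ in the $T_q$ for $q\nmid pN_S\ell$, and let $\m$ be the maximal ideal generated by $p$ and the $T_q-a_q(E)$. Suppose that $t\in\mathbf{T}$ and that $tZ_K$ is principal. By \eqref{theta} and Lemma \ref{principal}, the eigenvalue $t(g)$ of $t$ on $g$ satisfies $t(g)\lambda\in\p^n$. As $\lambda\notin\p^n$, we get $t(g)\in\p$, that is, $t\in\m$. So \emph{the annihilator of the divisor class of $Z_K$ is contained in $\m$}.

Choose a prime $q\nmid pN_S\ell\,|J(K)_{tors}|$ which splits in $K$ and has $\bar\rho(\mathrm{Frob}_q)=-1$. The element $t_0=T_q-q-1$ is congruent to $-4$ modulo $\m$, so $t_0\notin\m$. The divisor $t_0Z_K$ has degree zero, hence defines a point of $J(K)$. Furthermore, $t_0$ kills $J(\F_q)$ by the Eichler--Shimura relation, so it kills $J(K)_{tors}$, which injects into $J(\F_q)$.

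By Jacquet--Langlands and Faltings, $J$ is $\mathbf{T}$-equivariantly isogenous over $\Q$ to a product of varieties $A_h$, for newforms $h$ whose level is a multiple of $D\ell$ and divides $N^+D\ell$. Let $I_h\subset\mathbf{T}$ be the annihilator of $h$, and let $I$ be the product of the $I_h$ over those $h$ for which $A_h(K)$ is infinite (with $I=\mathbf{T}$ if there are none). Then $I\cdot J(K)\subset J(K)_{tors}$, so $t_0^2I$ kills the class of $Z_K$. Hence $t_0^2I\subset\m$. Since $\m$ is prime, there is $h$ with $A_h(K)$ infinite and $I_h\subset\m$.

The ring $\OO_h$ is integral over $\mathbf{T}/I_h$, so it has a prime above $\m$, modulo which $h$ is congruent to $E$. By (H2), every prime factor of $N^+$ must divide the level of $h$. This level is therefore $N^+D\ell=N_S\ell$, and $h$ is an $(S\cup\{\ell\})$-lift. \qed

\section{Modularity of $p$-torsion Tate--Shafarevich classes}\label{sec-mod}

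\subsection{Statements} The following are Theorem 4.1.1 and Corollary 4.1.2 of \cite{tam24}. We omit the assumption made there that $E$ has no complex multiplication, as we do not use it.

\begin{thm}\label{mainthm}
Let $E/\Q$ be a semistable elliptic curve of conductor $N$, let $p>3$ be a prime of good reduction, and let $K$ be an imaginary quadratic field of discriminant prime to $Np$. Assume (H1), (H2) and (H3) of \S\ref{setting}. Then $E$ embeds over $\Q$ in a $J_0$-modular abelian variety $A$ such that the whole of $\Sh(E/K)[p]$ dies in $H^1(K, A)$.
\end{thm}

The result over $\Q$ is deduced as in \cite{tam24}.

\begin{corol}
Let $E/\Q$ be a semistable elliptic curve of conductor $N$, and let $p>3$ be a prime of good reduction. Suppose that $\bar\rho$ is surjective and ramifies at each prime $q\mid N$ with $q\equiv\pm1\pmod p$. If $E$ is supersingular at $p$, suppose also that \eqref{star} holds for some $q\mid N$. Then $\Sh(E/\Q)[p]$ consists of modular classes.
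\end{corol}
\begin{proof}
Take $K$ imaginary quadratic, of discriminant prime to $Np$, such that a prime $q\mid N$ splits in $K$ exactly when $\bar\rho$ ramifies at $q$. Theorem \ref{mainthm} applies and provides $A$. The image of $\Sh(E/\Q)[p]$ in $H^1(\Q, A)$ dies over $K$, so it is killed by $2$ as well as by $p$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

\subsubsection{Choice of the primes}
We apply Lemma \ref{cheb} three times.
\begin{enumerate}
\item Choose $S_1$ with $\Sel_{S_1}=0$, and an $S_1$-lift $g_1$.
\item Choose a finite set $S_2$ of primes which are $n(g_1)$-admissible for $g_1$, with $\Sel_{S_2}=0$. Choose an $S_2$-lift $g_2$.
\item Let $n=\max(n(g_1), n(g_2))$. Choose a finite set $P$ of primes which are $n$-admissible for both $g_1$ and $g_2$, such that the finite group $\Sel_{S_2}^{S_1}$ injects into $H_P$.
\end{enumerate}
The three sets are pairwise disjoint by the definition of $n$-admissibility, so Proposition \ref{decomp} applies. Let $U_1, \ldots, U_m$ be the distinct sets $S_1\cup\{\ell\}$ and $S_2\cup\{\ell\}$ occurring in \eqref{span}. Each $\Sel_{U_i}$ is a line, and $\Sel\subset\sum_i\Sel_{U_i}$. By Proposition \ref{points}, for each $i$ there is a $U_i$-lift $(h_i, \p_i)$ such that $A_i=A_{h_i}$ has infinitely many $K$-points. Let $j_i: W\rightarrow A_i$ be the embedding of \S\ref{lifts}.

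\subsubsection{The line $\Sel_{U_i}$ dies in $H^1(K, A_i)$}\label{dies}
The kernel of $H^1(K, A_i[\p_i])\rightarrow H^1(K, A_i)$ is isomorphic to $A_i(K)/\p_iA_i(K)$, as one sees by localizing at $\p_i$ the Kummer sequence of an element of $\p_i\smallsetminus\p_i^2$. It is non-zero, because $A_i(K)$ is finitely generated and infinite. It is also a subspace of $\Sel_{\p_i}(A_i/K)$, which is a line over $\OO_{h_i}/\p_i$ by Lemma \ref{local}. So the two are equal. In particular, $j_i$ sends $\Sel_{U_i}$ to zero in $H^1(K, A_i)$.

\subsubsection{Gluing}
Define an abelian variety over $\Q$ by
\begin{equation*}
A=(E\times A_1\times\cdots\times A_m)\big/\bigl\{(-w_1-\cdots-w_m,\ j_1(w_1), \ldots, j_m(w_m)) : w_1, \ldots, w_m\in W\bigr\}.
\end{equation*}
The natural map $E\rightarrow A$ is an embedding, since the $j_i$ are injective. The $h_i$ and the newform attached to $E$ have pairwise distinct levels, all dividing $M=N_{S_1\cup S_2\cup P}$. Hence $A$ is an isogeny factor, and so a quotient, of $J_0(M)$.

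For each $i$, the composite $W\rightarrow E\rightarrow A$ equals the composite of $j_i$ with $A_i\rightarrow A$. By \S\ref{dies}, the induced map $H^1(K, W)\rightarrow H^1(K, A)$ kills every $\Sel_{U_i}$, and therefore kills $\Sel$. As $\Sel$ surjects onto $\Sh(E/K)[p]$, the theorem follows. \qed

\begin{rem}
Let $s=\dim\Sel(K, E[p])$. The proof of Lemma \ref{cheb}(2) gives $|S_1|, |S_2|\leq s$. Since $\dim\Sel_{S_2}^{S_1}\leq|S_1|$, we can also take $|P|\leq s$. So $M/N$ is a product of at most $3s$ admissible primes. Tamiozzo's argument yields two refinements which are not part of Theorem \ref{mainthm} and which ours does not recover: $s$ primes suffice \cite[Remark 4.2.6]{tam24}, and $\Sel(K, E[p])$ has a basis of individual Heegner classes.
\end{rem}

\end{document}
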